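# Speculative Backup Search: Nearly Optimal Expansions in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We remove two quadratic bottlenecks of best-first search. Let $n_*$ be the number of states that best-first search may have to expand. For graph search with an inconsistent heuristic, the best general bound in terms of $n_*$ alone is Martelli's $O(n_*^2)$ from 1977; the near-linear bound of IBEX depends on the magnitude and precision of the costs. For AND/OR search, AO\* can make $\Omega(n_*^2)$ value updates even with a consistent heuristic. We give one randomized algorithm for both problems. It always returns an optimal solution and never expands a state twice. In expectation it makes at most $(1+\varepsilon)n_*$ expansions and $O(\varepsilon^{-1}n_*\log n_*)$ value updates, for arbitrary nonnegative real costs. When cost functions are black boxes, we prove that this trade-off is optimal up to the logarithmic factor.

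## 1 Introduction

Best-first search expands few states, but finding out which state is best can cost far more than the expansions themselves. In two classical settings this work can be quadratic in $n_*$, which is roughly the number of states whose $f$-value does not exceed the optimal cost $C^*$.

The first setting is *graph search* with an admissible but inconsistent heuristic. Here A\* [Hart et al., 1968] may make exponentially many expansions. Algorithm B reduces this to $O(n_*^2)$ [Martelli, 1977; see also Mérő, 1984]. A bound of $O(n_*^{3/2})$ [Sturtevant et al., 2008] was later found to need an additional assumption [Helmert et al., 2019].

The best known guarantee is that of IBEX [Helmert et al., 2019], which bisects over cost limits under a doubling budget. It makes $O(n_*\log(C^*/\delta_{\min}))$ expansions, where $\delta_{\min}$ is the smallest relevant gap between $f$-values. The logarithm counts bits of precision and is not bounded by any function of $n_*$. Storing edges would let B avoid repeated calls to the successor function, but B would still process the stored edges quadratically often.

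The second setting is *AND/OR search*, where an action can have several outcomes that must all be solved. AO\* [Martelli and Montanari, 1973; Nilsson, 1980] expands each state once, but it may revise the values of all ancestors after every expansion. Later algorithms handle cycles [Chakrabarti, 1994; Jiménez and Torras, 2000], expand several states between revisions [Hansen and Zilberstein, 2001], or search depth-first [Bonet and Geffner, 2005]. We know of no subquadratic worst-case guarantee for top-down search in such graphs. Bottom-up methods [Knuth, 1977; Felzenszwalb and McAllester, 2007] avoid revisions, but they start from the terminal states and need a different kind of access to the graph.

We propose *Speculative Backup Search* (SBS), which solves both problems with almost no additional expansions and with near-linear work. It rests on two ideas.

1. Every stored value is attached to a single unexpanded state, and is recomputed only when that state is expanded.
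2. While values are being propagated towards the root, the algorithm may expand an unexpanded state early. The probability of doing so falls in inverse proportion to the work already attached to that state.

The first idea is a lazy form of the marking procedure of AO\*, which Bagchi and Mahanti [1985] carried over to ordinary graphs. The second gives each state a heavy-tailed random budget, in the spirit of the restart strategies of Luby et al. [1993]. Their combination admits a short martingale analysis, in which the numerical costs play no role.

## 2 Heuristic Search Problems

A problem has a finite state space $\mathcal S$ and an initial state $s_{\rm init}$. Some states are *terminal*, and each of these is a *goal* or a *dead end*. Every other state has at least one *action*; a state without successors is given an action that leads to a dead end. An action $e$ has a nonempty ordered list of *outcomes* $y_1,\dots,y_k$ and a *cost function* $\varphi_e:[0,\infty]^k\to[0,\infty]$ that is nondecreasing in each argument.

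*Expanding* a state reveals its actions and *generates* their outcomes. Only $s_{\rm init}$ and generated states can be expanded, and a terminal state is recognized when it is generated. The actions of a state have at most $b$ outcomes in total, counted with multiplicity. A single action has at most $k_{\max}$ outcomes.

A *plan* from $s$ is a finite tree. It is either the single leaf $s$, or an action $e$ of $s$ together with a plan $T_i$ from each outcome $y_i$. A plan is *complete* if all its leaves are terminal. The *cost* of a complete plan is $0$ for a goal, $\infty$ for a dead end, and $\varphi_e(\operatorname{cost}(T_1),\dots,\operatorname{cost}(T_k))$ otherwise.

Let $h^*(s)$ be the least cost of a complete plan from $s$, or $\infty$ if there is none. We assume that $s_{\rm init}$ is not terminal and that $C^*=h^*(s_{\rm init})$ is finite. The objective is to return a complete plan from $s_{\rm init}$ of cost $C^*$, made of revealed actions.

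We consider two classes of problems.

- A problem is *acyclic* if no state can be reached from itself.
- A problem is *superior* if $\varphi_e(x_1,\dots,x_k)\ge\max_i x_i$ for every action [Knuth, 1977]. Cycles are allowed.

In a superior problem, shortcutting a repeated state on a branch never increases the cost. So in both classes the least cost is attained whenever a complete plan exists.

The heuristic $h:\mathcal S\to[0,\infty]$ is admissible, meaning $h\le h^*$, and equals $h^*$ on terminal states. We do not assume consistency. The *$f$-value* of a plan $T$ from $s$ is $h(s)$ if $T$ is a leaf, and otherwise
$$f(T)=\max\{h(s),\ \varphi_e(f(T_1),\dots,f(T_k))\}.$$
By induction, $f(T)=\operatorname{cost}(T)$ for complete plans.

The *tip* of an incomplete plan is its leftmost non-terminal leaf. A plan is *promising* if every subplan $T'$, including the plan itself, satisfies $f(T')\le h^*(s')$, where $s'$ is the root of $T'$. A state is *promising* if it is the tip of a promising plan from $s_{\rm init}$. All other non-terminal states are *surplus*. We write $n_*$ for the number of promising states.

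### 2.1 Graph Search

In graph search every action has one outcome and $\varphi_e(x)=c_e+x$ with $c_e\ge0$, so the problem is superior. A plan is a path. Its $f$-value is the largest value of $g+h$ along the path, where $g$ is the cost accumulated so far.

Martelli [1977] and Helmert et al. [2019] state their bounds in terms of the number $n_{G*}$ of states reachable by a path with $f\le C^*$. Clearly $n_*\le n_{G*}$.

The two counts differ only through ties. Suppose a path has $f<C^*$, and let $T'$ be its suffix from a state $v$. Then $g(v)+f(T')<C^*\le g(v)+h^*(v)$, so the path is promising. With a consistent heuristic, the end states of all such paths must be expanded [Dechter and Pearl, 1985]. Apart from ties, $n_*$ is therefore the best general bound on expansions that one can hope for.

### 2.2 AND/OR Search

The usual cost functions are $c+\sum_i x_i$ for problem decomposition, $c+\max_i x_i$ for adversarial outcomes, and $c+\sum_i p_ix_i$ for random outcomes. The first two are superior. The third is covered when the problem is acyclic.

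AO\* with leftmost tip selection expands only promising states. On AND/OR trees it expands all of them, apart from ties (Appendix A). When subproblems are shared it may happen to skip some. Its number of value updates is already quadratic on a chain of unit-cost actions with $h=0$.

**Conventions.** Evaluating a cost function with $k$ arguments takes $O(k)$ time. Comparing values, calling $h$, looking up a generated state and flipping a biased coin take constant time. Throughout the upper bounds, $0<\varepsilon\le1/4$.

## 3 Abstract View

Consider an algorithm that propagates values backwards from the unexpanded states. If the propagation from an unexpanded state $z$ reaches the root, then $z$ is promising and can be expanded safely. But expanding $z$ invalidates all values that were attached to it, so waiting for the root can cost linear work per expansion. Expanding $z$ earlier saves that work, at the risk that $z$ is surplus. A fixed threshold on the attached work does not help: one region of the graph that is just above the threshold can trigger an arbitrarily long sequence of surplus expansions.

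We isolate this decision as a game.

**Formal model.** There is a finite set of *sites*, of which $n_*\ge1$ are promising and the rest are surplus. The classification is fixed in advance and hidden from the player. Each site $z$ has a *load* $\ell(z)$, initially zero. A site can be expanded once, and its load is then discarded. In each move an adversary, who sees the whole history, does one of two things.

- It *forces* an unexpanded promising site, which is then expanded.
- It *offers* a weight $w>0$ to an unexpanded site $z$. The player either *accepts*, which adds $w$ to $\ell(z)$, or expands $z$.

The game has a bounded number of moves, and the adversary obeys one constraint. If $x$ sites have been expanded, then
$$(\text{total load of unexpanded sites})+(\text{weight on offer})\le 2bx. \tag{1}$$
The player wants to keep both the surplus expansions and the total accepted weight small. In the application, sites are non-terminal states and accepted weight is work spent on value updates.

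**Summary of results.** Table 1 compares the guarantees. An *update* recomputes the value of one state from stored edges. It is the counterpart of a re-expansion, so we count it explicitly.

| Algorithm | Problem | Expansions | Expansions and updates |
|---|---|---|---|
| B | graph | $O(n_{G*}^2)$ | $O(n_{G*}^2)$ |
| IBEX | graph | $O(n_{G*}\log(C^*/\delta_{\min}))$ | $O(n_{G*}\log(C^*/\delta_{\min}))$ |
| AO\* | AND/OR | $\le n_*$ | $O(n_*^2)$ |
| **SBS** | **both** | $\le(1+\varepsilon)n_*$ | $O(\varepsilon^{-1}n_*\log(2+\varepsilon n_*))$ |

*Table 1: Worst-case guarantees. The bounds for SBS are expectations over its coin flips, on every problem.*

**Overview.** Section 4 describes the operations that connect search to the game. Section 5 gives the player's strategy, and Section 6 combines the two. Section 7 states the lower bound.

## 4 Reductions

The algorithm stores the actions of all expanded states. Each generated state is either *valued* or *stale*. A valued state $s$ has a value $H(s)$ and an *anchor*, which is an unexpanded state or `none`. A valued state with anchor `none` is *finished*. Only expanded states can be stale.

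An action $e$ of a state $u$ is *ready* if $u$ is stale and all outcomes $y_1,\dots,y_k$ of $e$ are valued. Its *key* is then
$$\kappa(e)=\max\{h(u),\ \varphi_e(H(y_1),\dots,H(y_k))\}.$$
Algorithm 1 gives the two operations that change this data.

```
def expand(z):
  store the actions of z
  for each outcome y that was not generated before:
    mark y valued;  H(y) = h(y);  load(y) = 0
    anchor(y) = none if y is terminal else y
  mark stale every valued state with anchor z   # includes z

def update(u, e, z):                            # e is ready
  H(u) = key(e);  action(u) = e;  anchor(u) = z
  mark u valued
```
*Algorithm 1: Expansions and updates.*

A third operation, `select`, returns a stale state and one of its ready actions. It is the only part that depends on the class of the problem.

**Superior problems.** `select` returns a ready action of least key, as in Knuth's [1977] generalization of Dijkstra's algorithm. Each stored action keeps a count of its stale outcomes, and ready actions are kept in a binary heap. A key stays valid while its action is ready, because the value of a state does not change while it is valued.

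**Acyclic problems.** `select` takes any stale state all of whose actions are ready, and returns its action of least key. Each expanded state keeps a count of its stale outcomes, and stale states with count zero are kept in a list.

**Proposition 1.** *Suppose that $s_{\rm init}$ is stale and that $H(y)\le h^*(y)$ for every valued state $y$. Then `select` succeeds, and it returns a pair $(u,e)$ with $\kappa(e)\le h^*(u)$.*

*Proof.* Let $T$ be a complete plan from a stale state $x$, and suppose that its first action $e'$ is ready. We have $h(x)\le\operatorname{cost}(T)$, and $H(y_i)\le h^*(y_i)\le\operatorname{cost}(T_i)$ for each outcome. Monotonicity gives
$$\kappa(e')\le\operatorname{cost}(T). \tag{2}$$

In an acyclic problem, following stale outcomes from $s_{\rm init}$ leads to a stale state all of whose actions are ready. For any such state $u$, apply (2) to an optimal complete plan from $u$.

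In a superior problem, let $v$ be any stale state with $h^*(v)<\infty$, and let $T$ be an optimal complete plan from $v$. Walk down $T$ through stale states for as long as possible. Terminal states are never stale, so the walk stops at an internal node $x$. Since $x$ is expanded and has no stale child in $T$, its action in $T$ is ready. By (2), the key of that action is at most the cost of the subplan at $x$. By superiority, this is at most $\operatorname{cost}(T)=h^*(v)$.

Taking $v=s_{\rm init}$ shows that a ready action exists. Taking $v=u$ proves the inequality, which is trivial if $h^*(u)=\infty$. ∎

**Weights.** The *weight* of a state is $w(u)=b+d(u)$, where $d(u)$ is the number of occurrences of $u$ as an outcome of a stored action. Weights only increase. After $x$ expansions there are at most $bx$ occurrences, so
$$\sum_{u\text{ expanded}}w(u)\le2bx. \tag{3}$$

Each state keeps a list of its occurrences, and each unexpanded state keeps a list of the states anchored at it. Switching $u$ between valued and stale then takes $O(w(u))$ *steps*. Storing the actions of a state, or calling `select`, takes $O(b)$ steps.

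In an acyclic problem a step takes constant time. In a superior problem a step may include one evaluation and one heap operation, so it takes $O(k_{\max}+\log(bx))$ time.

## 5 Randomized Speculation

Let $\lambda=2b(1+1/\varepsilon)$. The player uses the following *speculation rule*.

> When weight $w$ is offered to $z$, expand $z$ with probability $\dfrac{w}{\lambda+\ell(z)+w}$. Otherwise accept.

The acceptance probabilities telescope: a site survives offers of total weight $\ell$ with probability $\lambda/(\lambda+\ell)$. The intuition is that a surplus site that survives keeps its load to the end, since it cannot be forced. By (1), there is only a limited amount of load to keep.

Let $N_t$ be $n_*$ plus the number of surplus sites expanded in the first $t$ moves, and let $N$ be its final value. At most $N_t$ sites have been expanded at time $t$.

**Proposition 2.** *Under the speculation rule, $\mathbb E[N]\le(1+\varepsilon)n_*$. Moreover, $\Pr(N\ge2^jn_*)\le\varepsilon^j$ for every integer $j\ge0$.*

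*Proof.* Let $P_t$ be the total load of the unexpanded surplus sites, and put
$$Y_t=P_t-\lambda N_t.$$
A move at a promising site does not change $Y_t$. A move at a surplus site $z$ must be an offer, say of weight $w$. Write $L=\lambda+\ell(z)$. With probability $L/(L+w)$ the offer is accepted and $Y_t$ increases by $w$. With probability $w/(L+w)$ the site is expanded and $Y_t$ decreases by $\ell(z)+\lambda=L$. The expected change is zero, so $Y_t$ is a martingale.

We always have $Y_t\ge-\lambda N_t$. By (1), the final value of $Y_t$ is at most $-(\lambda-2b)N$. The number of moves is bounded, so for any stopping time $\tau$ with history $\mathcal F_\tau$,
$$-\lambda N_\tau\le Y_\tau\le-(\lambda-2b)\,\mathbb E[N\mid\mathcal F_\tau].$$
Since $\lambda/(\lambda-2b)=1+\varepsilon$, this says that
$$\mathbb E[N\mid\mathcal F_\tau]\le(1+\varepsilon)N_\tau. \tag{4}$$
Taking $\tau=0$ proves the first claim.

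For the second, let $\tau$ be the first time that $N_t=2^jn_*$, or the end of the game if this never happens. In the former case, (4) and Markov's inequality for $N-N_\tau$ give $\Pr(N\ge2^{j+1}n_*\mid\mathcal F_\tau)\le\varepsilon$. The claim follows by induction on $j$. ∎

To bound the accepted weight we divide the game into epochs. Put $M_j=2^{j+1}n_*$. *Epoch $j$* consists of the moves that start with $2^jn_*\le N_t<M_j$. At most $M_j$ sites have been expanded by its end.

**Proposition 3.** *The weight $A_j$ accepted during epoch $j$ satisfies*
$$\mathbb E[A_j]\le\varepsilon^j\cdot2\lambda M_j\bigl(1+\ln(1+\varepsilon M_j)\bigr).$$

The reason is that the $i$th unit of load is added to a site with probability about $\lambda/(\lambda+i)$, and these probabilities sum to a logarithm. Appendix B gives the proof.

## 6 Speculative Backup Search

Algorithm 2 puts the pieces together. The initial state stays stale throughout. Whenever it is selected, the algorithm either returns a solution or expands a state that is certain to be promising.

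```
def SBS(eps):
  lam = 2*b*(1 + 1/eps)
  mark s_init generated and valued, with anchor s_init
  expand(s_init)
  loop:
    u, e = select()
    z = anchor of the first unfinished outcome of e,
        or none if all outcomes of e are finished
    if u == s_init:
      if z == none:
        return e and the actions of the finished states
      expand(z)                                 # forced
    elif z == none:
      update(u, e, none)                        # u is finished
    else:                                       # offer w(u) to z
      with probability w(u) / (lam + load(z) + w(u)):
        expand(z)                               # speculative
      otherwise:
        load(z) += w(u)
        update(u, e, z)
```
*Algorithm 2: Speculative Backup Search.*

**Theorem 4.** *Consider an acyclic or superior problem with an admissible heuristic, and let $U=\varepsilon^{-1}n_*\log(2+\varepsilon n_*)$. On every run, SBS returns an optimal solution, expands no state twice, and uses $O(b)$ words of memory per expanded state. Furthermore:*

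1. *It expands at most $\varepsilon n_*$ surplus states in expectation, and hence at most $(1+\varepsilon)n_*$ states. It makes $2^jn_*$ or more expansions with probability at most $\varepsilon^j$.*
2. *In expectation it makes $O(U)$ updates and $O(bU)$ evaluations of cost functions.*
3. *Its expected running time is $O(bU)$ for acyclic problems and $O\bigl(bU(k_{\max}+\log(bn_*))\bigr)$ for superior problems.*

*Proof.* **Correctness.** We maintain the following invariant. Every valued state $s$ has a promising plan $T(s)$ from $s$ with $f(T(s))=H(s)$. If $s$ is finished, then $T(s)$ is complete. Otherwise the tip of $T(s)$ is the anchor of $s$, and this anchor is unexpanded. These plans exist only in the analysis.

For a newly generated state, take the single leaf. Expanding $z$ makes all states anchored at $z$ stale, so the invariant persists for the others. Their plans may contain $z$ as a leaf other than the tip, which the invariant permits.

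The invariant implies $H\le h^*$, so Proposition 1 applies to each selected pair $(u,e)$. Let $T$ consist of $e$ and the plans $T(y_1),\dots,T(y_k)$ of its outcomes. Then $f(T)=\kappa(e)\le h^*(u)$, so $T$ is promising. It is complete if $z$ is `none`, and otherwise its tip is $z$. An update therefore preserves the invariant, with $T(u)=T$.

Now suppose that $u=s_{\rm init}$. If $T$ is incomplete, then $z$ is promising by definition. If $T$ is complete, then $\operatorname{cost}(T)=f(T)\le C^*$, so $T$ is optimal. Finished states never become stale, so their stored actions describe $T$.

Only anchors are expanded, so no state is expanded twice. Between two expansions each state is updated at most once. The algorithm therefore terminates after $O(|\mathcal S|^2)$ iterations. The memory bound follows from the data structures of Section 4.

**Expansions.** We check that the run is a play of the game. The expansion of $s_{\rm init}$ and the forced expansions are at promising states. Each coin flip is the response of the speculation rule to an offer.

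An expanded state contributes to at most one load at a time, and it contributes at most its current weight. The state whose weight is on offer is stale, so it contributes to no load. Hence (3) implies (1), and Proposition 2 gives part 1.

**Work.** Assign each iteration to an epoch according to the value of $N_t$ at its start. We claim that epoch $j$, if it occurs, takes $O(A_j+bM_j)$ steps.

- Updates that follow an accepted offer have total weight $A_j$.
- A state becomes finished at most once, so the other updates have total weight at most $2bM_j$, by (3).
- Consider the first time in the epoch that each state becomes stale. These events have total weight at most $2bM_j$.
- Every later such event follows an update of the same state in the same epoch. Its weight exceeds the weight at that update only by the occurrences stored in between. Each occurrence is counted once in this way, so these events have total weight at most $A_j+bM_j$.
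- There are at most $M_j$ expansions, each taking $O(b)$ further steps.

Every call to `select`, except the last, leads to an update or an expansion, which pays for it. This proves the claim. Since every weight is at least $b$, the epoch also contains at most $A_j/b+M_j$ updates.

Epoch $j$ occurs with probability at most $\varepsilon^j$. By Proposition 3, its expected number of steps is
$$O\bigl(\varepsilon^j\lambda M_j\log(2+\varepsilon M_j)\bigr)=O\bigl((2\varepsilon)^j(j+1)\,bU\bigr),$$
and its expected number of updates is $O((2\varepsilon)^j(j+1)U)$. In a superior problem, each of its steps takes $O((j+1)(k_{\max}+\log(bn_*)))$ time. Since $2\varepsilon\le1/2$, summing over $j$ gives parts 2 and 3. ∎

**Corollary 5.** *For graph search with nonnegative real costs and any admissible heuristic, SBS makes at most $(1+\varepsilon)n_{G*}$ expected expansions and takes*
$$O\bigl(\varepsilon^{-1}b\,n_{G*}\log(n_{G*})\log(b\,n_{G*})\bigr)$$
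*expected time. It uses only additions and comparisons on costs. In acyclic graphs the last logarithm can be dropped.*

**Remark 6.** Even if every update is counted as a re-expansion, the total for fixed $\varepsilon$ is $O(n_*\log n_*)$, whatever the costs. IBEX keeps some advantages: it is deterministic, it stores no edges, and its logarithm is smaller when all costs are small integers. For bounded $b$, SBS needs a constant amount of memory per expanded state, as A\* does.

## 7 A Lower Bound

SBS uses the cost functions only by evaluating them. Among algorithms with this kind of access, its dependence on $\varepsilon$ cannot be improved.

**Theorem 7.** *Let $n\ge1$ and $0\le\varepsilon\le1/16$. Consider a randomized algorithm that accesses cost functions only by evaluating them at points of its choice. Suppose that, on all problems that are both acyclic and superior, it returns an optimal solution and expands at most $\varepsilon n_*$ surplus states in expectation. Then there is such a problem, with $b=2$, $k_{\max}=1$ and $n\le n_*\le4n$, on which its expected number of evaluations is at least*
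$$\frac{n^2}{4(1+16\varepsilon n)}.$$

The proof is in Appendix C. For $\varepsilon\ge1/n$ the bound is $\Omega(n_*/\varepsilon)$, within a factor $O(\log(2+\varepsilon n_*))$ of Theorem 4. For $\varepsilon=0$ it is $\Omega(n_*^2)$. In this model, then, quadratic work is unavoidable for an algorithm that expands only promising states, as AO\* does. The theorem does not apply to algorithms that exploit the additive form of graph search costs.

## 8 Enhancements

**Inflated heuristics.** Suppose that $h$ is correct on terminal states but satisfies only $h\le Wh^*$, for some $W\ge1$. Replace each cost function $\varphi_e$ of a state $u$ by $\max\{h(u),\varphi_e\}$. This preserves the class of the problem, makes $h$ admissible, and does not change any key. The cost of a complete plan in the new problem is its $f$-value in the old one.

Assume that $\varphi_e(Wx)\le W\varphi_e(x)$, as holds for all the examples in Section 2. Induction then gives $\operatorname{cost}(T)\le f(T)\le W\operatorname{cost}(T)$ for complete plans. So SBS returns a solution of cost at most $WC^*$, and Theorem 4 holds with $n_*$ taken in the new problem. This covers the heuristic of Weighted A\*, whose re-expansions Helmert et al. [2019] name as a further target.

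**Consistent heuristics.** In graph search one can run A\* until it first attempts a re-expansion, and only then start SBS, reusing the stored successors. Helmert et al. suggest a similar switch for IBEX. Since A\* expands only states counted by $n_{G*}$, Corollary 5 still holds. With a consistent heuristic the combined algorithm is exactly A\*.

**Large or unknown branching factors.** In graph search, suppose that successors can be generated one at a time. Replace a state with $d$ successors by a chain of $d$ states joined by zero-cost edges, each leading to one original successor. Give the new states heuristic value zero. Now $b=2$, and there are at most $m=n_{G*}+m_*$ promising states, where $m_*$ is the number of edges leaving the states counted by $n_{G*}$. The expected running time is $O(\varepsilon^{-1}m\log^2m)$.

## 9 Conclusion

A small fraction of speculative expansions is enough to remove the quadratic overhead of best-first search. For inconsistent heuristics, SBS comes within a factor $1+\varepsilon$ of the standard benchmark for expansions, in near-linear time that is independent of the costs. The same algorithm gives the same guarantee for AND/OR search. For black-box cost functions, its trade-off between surplus and work is optimal up to one logarithm.

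We do not know whether that logarithm is necessary, whether additive costs allow a better dependence on $\varepsilon$, or whether a deterministic algorithm can achieve comparable bounds. Our results are worst-case guarantees, and we have not evaluated SBS experimentally.

## References

- A. Bagchi and A. Mahanti. Three approaches to heuristic search in networks. *Journal of the ACM*, 32(1):1–27, 1985.
- B. Bonet and H. Geffner. An algorithm better than AO\*? In *AAAI*, 2005.
- P. P. Chakrabarti. Algorithms for searching explicit AND/OR graphs and their applications to problem reduction search. *Artificial Intelligence*, 65(2):329–345, 1994.
- R. Dechter and J. Pearl. Generalized best-first search strategies and the optimality of A\*. *Journal of the ACM*, 32(3):505–536, 1985.
- P. F. Felzenszwalb and D. McAllester. The generalized A\* architecture. *Journal of Artificial Intelligence Research*, 29:153–190, 2007.
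- E. A. Hansen and S. Zilberstein. LAO\*: A heuristic search algorithm that finds solutions with loops. *Artificial Intelligence*, 129:35–62, 2001.
- P. E. Hart, N. J. Nilsson, and B. Raphael. A formal basis for the heuristic determination of minimum cost paths. *IEEE Transactions on Systems Science and Cybernetics*, 4(2):100–107, 1968.
- M. Helmert, T. Lattimore, L. H. S. Lelis, L. Orseau, and N. R. Sturtevant. Iterative budgeted exponential search. In *IJCAI*, 2019. arXiv:1907.13062.
- P. Jiménez and C. Torras. An efficient algorithm for searching implicit AND/OR graphs with cycles. *Artificial Intelligence*, 124(1):1–30, 2000.
- D. E. Knuth. A generalization of Dijkstra's algorithm. *Information Processing Letters*, 6(1):1–5, 1977.
- M. Luby, A. Sinclair, and D. Zuckerman. Optimal speedup of Las Vegas algorithms. *Information Processing Letters*, 47(4):173–180, 1993.
- A. Martelli. On the complexity of admissible search algorithms. *Artificial Intelligence*, 8(1):1–13, 1977.
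- A. Martelli and U. Montanari. Additive AND/OR graphs. In *IJCAI*, 1973.
- L. Mérő. A heuristic search algorithm with modifiable estimate. *Artificial Intelligence*, 23(1):13–27, 1984.
- N. J. Nilsson. *Principles of Artificial Intelligence*. Tioga, 1980.
- N. R. Sturtevant, Z. Zhang, R. Holte, and J. Schaeffer. Using inconsistent heuristics on A\* search. In *AAAI Workshop on Search Techniques in Artificial Intelligence and Robotics*, 2008.

## A The States Expanded by AO\*

This appendix explains the choice of $n_*$ for AND/OR search. It is not used in the proofs of the theorems.

For each generated state, AO\* keeps a plan of least $f$-value among those whose internal nodes are expanded and whose leaves are not. Each such plan is built from the plans kept for its outcomes. We consider the version that expands the tip of the plan kept for $s_{\rm init}$.

Cutting an optimal complete plan from $s$ at the unexpanded states gives a candidate with $f\le h^*(s)$. All kept plans are therefore promising, and AO\* expands only promising states.

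Conversely, suppose that the problem is a tree. Let $s$ be the tip of a plan $T$ from $s_{\rm init}$, and suppose that $f(T_v)<h^*(v)$ for every state $v$ on the branch to $s$, where $T_v$ is the subplan at $v$. Assume that AO\* never expands $s$. We show that each $v$ on the branch, up to its first unexpanded state, always has value at most $f(T_v)$. Such a state is never solved, since a solved state has value $h^*(v)$.

The claim is clear for the first unexpanded state. If it holds for $v$, then the siblings to the right of $v$ in $T$ are never expanded, so their values remain $h$. The siblings to the left have values at most $h^*$, and hence at most their costs in $T$. By monotonicity the claim holds for the parent of $v$. It follows that $s_{\rm init}$ is never solved, a contradiction.

## B Proof of Proposition 3

Condition on a history in which epoch $j$ has just begun. Write $M=M_j$ and $\Lambda=\lambda+2bM$. By (1), throughout the epoch the total load is at most $2bM$, and every offer satisfies $\lambda+\ell(z)+w\le\Lambda$. Define
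$$\psi(L)=L\bigl(1+\ln(\Lambda/L)\bigr).$$
On $(0,\Lambda]$ this function is positive, nondecreasing and concave, with $\psi'(L)=\ln(\Lambda/L)$.

Let $A$ be the weight accepted since the epoch began, and let $x$ be the total number of expanded sites. Consider
$$\Psi=A+\sum_{z\text{ unexpanded}}\bigl(\psi(\lambda+\ell(z))-\psi(\lambda)\bigr)-x\,\psi(\lambda).$$

Take a move at a site $z$, and put $L=\lambda+\ell(z)$. Expanding $z$ changes $\Psi$ by $-\psi(L)$, so a forced move decreases $\Psi$. Accepting weight $w$ changes $\Psi$ by $w+\psi(L+w)-\psi(L)$. The expected change at an offer is therefore
$$\frac{L}{L+w}\bigl(w+\psi(L+w)\bigr)-\psi(L)=L\left(\frac{w}{L+w}-\ln\frac{L+w}{L}\right)\le0,$$
where we used $\ln y\ge1-1/y$. Thus $\Psi$ is a supermartingale during the epoch.

At the start, concavity gives $\Psi\le2bM\,\psi'(\lambda)=2bM\ln(\Lambda/\lambda)$. At the end, $\Psi\ge A_j-M\psi(\lambda)$, because $\psi$ is nondecreasing and $x\le M$. The conditional expectation of $A_j$ is therefore at most
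$$2bM\ln(\Lambda/\lambda)+\lambda M\bigl(1+\ln(\Lambda/\lambda)\bigr)\le2\lambda M\bigl(1+\ln(1+\varepsilon M)\bigr).$$
The last inequality uses $2b\le\varepsilon\lambda\le\lambda$. By Proposition 2, the epoch begins with probability at most $\varepsilon^j$. ∎

## C Proof of Theorem 7

Let $L=\max\{1,\lceil16\varepsilon n\rceil\}$, so that $L\le n$, and let $R=\lfloor n/L\rfloor$.

**The base problem.** In the problem $\Pi$, the initial state has two actions, and every other non-terminal state has one.

- The first action starts a chain $p_1,\dots,p_n$, followed by segments $X_1,\dots,X_R$ and then a dead end.
- The second action starts a chain of segments $Z_1,\dots,Z_R$, followed by a goal.

Each segment is a chain of $L$ states. The action into the goal has cost function $x\mapsto x+3R+1$, and all other cost functions are the identity. The heuristic is $3i$ on $X_i$, $3i+1$ on $Z_i$, and zero on $s_{\rm init}$ and the states $p_j$. Write $\varphi_j$ for the cost function of the action of $p_j$.

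**Variants.** For $1\le i\le R$ we define two kinds of variant.

- In $\Pi_{i,0}$, the last state of $X_i$ leads instead to a goal, with cost function $x\mapsto x+3i$. Here $C^*=3i$, so all states of $Z_i$ are surplus.
- In $\Pi_{i,j}$, for $1\le j\le n$, the last state of $Z_i$ leads instead to a goal, with cost function $x\mapsto x+3i+1$. In addition, $\varphi_j$ takes the constant value $3i+2$ on the interval $[3i,3i+2)$, and is unchanged elsewhere. Here $C^*=3i+1$. Every plan from $s_{\rm init}$ with its tip in $X_i$ has $f$-value $3i+2$, so all states of $X_i$ are surplus.

All these problems are acyclic and superior, with nondecreasing cost functions and an admissible heuristic. Each has at most $1+n+2RL\le4n$ non-terminal states. In $\Pi$, the states $p_1,\dots,p_n$ are promising, so $n\le n_*\le4n$.

**The run on $\Pi$.** Fix $i$, and consider the first moment at which the algorithm asks to expand the last state of $X_i$ or the last state of $Z_i$. This moment exists, because the only solution passes through $Z_i$. Let $E_i$ be the event that the state in question belongs to $Z_i$. Let $Q_{ij}$ be the event that the algorithm evaluates $\varphi_j$ at some point of $[3i,3i+2)$.

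With the same coin flips, the run on $\Pi_{i,0}$ is identical up to that moment. On the event $E_i$, it expands all $L$ states of $Z_i$, which are surplus in $\Pi_{i,0}$. Hence
$$\Pr(E_i)\le4\varepsilon n/L\le1/4.$$

If neither $E_i$ nor $Q_{ij}$ occurs, then the run on $\Pi_{i,j}$ is also identical up to that moment. It expands all $L$ states of $X_i$, which are surplus in $\Pi_{i,j}$. This case therefore has probability at most $1/4$ as well.

It follows that $\Pr(Q_{ij})\ge1/2$ for all $i$ and $j$. The intervals $[3i,3i+2)$ are disjoint, so one evaluation accounts for at most one of the events $Q_{ij}$. The expected number of evaluations on $\Pi$ is thus at least
$$\frac{nR}{2}\ge\frac{n^2}{4L}\ge\frac{n^2}{4(1+16\varepsilon n)}.\qquad∎$$
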